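\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Radial NLS on hyperbolic space]{On scattering for radial NLS on
hyperbolic space: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Banica, Carles
and Duyckaerts: on $\HH^n$, radial finite energy solutions of the
defocusing Schr\"odinger equation scatter, for every
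energy-subcritical power. No Strichartz or dispersive estimate is
used. The argument rests on two integrations by parts on the half-line
and a comparison of the solution with its translates in time. After
replacing one linear estimate, it also yields their theorem on
manifolds of polynomial growth.
\end{abstract}
\maketitle

\section{Introduction}

On $\R^n$, $n\ge3$, finite energy solutions of
$i\p_tu+\Delta u=|u|^{2\sigma}u$ are asymptotically free when
$2/n<\sigma<2/(n-2)$ \cite{GV}, while scattering fails for
$\sigma\le1/n$ \cite{Barab}. Negative curvature removes the lower
restriction on $\sigma$. We are concerned with the equation
\begin{equation}\label{nls}
 i\p_tu+\Delta_{\HH^n}u=|u|^{2\sigma}u,\quad x\in\HH^n\quad;\quad
 u_{\mid t=0}=u_0\in H^1_{\rm rad}(\HH^n).
\end{equation}
For $0<\sigma<2/(n-2)$ it has a unique global solution
$u\in C(\R;H^1_{\rm rad})$, which is bounded in $H^1$ because mass and
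energy are conserved (see \cite{BCS}, or \cite[Theorem~1.1(a)]{IS}).
The statement below presupposes this Cauchy theory. We retain from it
only that $u$ is continuous and bounded in $H^1_{\rm rad}$, and solves
\eqref{nls} in $H^{-1}$.

\begin{theorem}\label{theo:H}
Let $n\ge3$ and $0<\sigma<2/(n-2)$. For every
$u_0\in H^1_{\rm rad}(\HH^n)$ there is $u_+\in H^1_{\rm rad}(\HH^n)$
such that the solution of \eqref{nls} satisfies
\[
 \lim_{t\to+\infty}
 \big\|u(t)-e^{it\Delta_{\HH^n}}u_+\big\|_{H^1(\HH^n)}=0 .
\]
\end{theorem}

For $n\ge4$ this is the main theorem of Banica, Carles and Duyckaerts
\cite{BCD}; the case $n=3$ goes back to \cite{BCS}. The proof in
\cite{BCD} inserts a Morawetz bound into the weighted endpoint
Strichartz estimates of \cite{Pi}, applied to $u$ and $\nabla u$, and
concludes by a bootstrap on a partition of the time axis. Ionescu and
Staffilani \cite{IS} treated all $n\ge2$ without symmetry. Their
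Strichartz estimates, like those of \cite{AP}, come from pointwise
bounds on the Schr\"odinger kernel and the Kunze--Stein phenomenon.

Our purpose is to show that the radial theorem needs none of this
harmonic analysis. Let $r$ be the distance to the origin, and regard
$V=|u|^{2\sigma}$ as a potential. A Morawetz inequality shows that
$r^2V\to0$ uniformly as $t\to+\infty$. A potential that is small
compared with $r^{-2}$ is absorbed by a weighted $L^2$ estimate for
the free flow, and this gives scattering in $L^2$. The same absorption
applies to $u(t+h)-u(t)$. Since half a derivative in time is worth one
derivative in space, scattering in $H^1$ then follows by dominated
convergence. There is no bootstrap, no equation for $\nabla u$, and no
Lebesgue exponent to choose. Apart from calculus, we use Hardy's
inequality, Plancherel's theorem in $t$ and the spectral theorem.

\begin{remark}
The ingredients have well-known sources. Deducing local decay from a
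Morawetz inequality follows Lin and Strauss \cite{LS}. The radial
Sobolev inequality \cite{St} is used to localize the nonlinearity in
\cite{Tao,LiuSoffer}, and is combined with weighted $L^2$ estimates in
\cite{Hi,TVZ}. Lemma~\ref{lem:res} is an easy one-dimensional case of
the resolvent estimate of Burq, Planchon, Stalker and Tahvildar-Zadeh
\cite{BPST}, and we prove it with their multiplier.
Lemma~\ref{lem:smooth} is a Kato--Yajima estimate \cite{KY}, derived
by Kato's argument \cite{Ka66}. In \cite{BPST,BD} such bounds are the
first step towards Strichartz estimates, the second being the
Keel--Tao theorem \cite{KT}; our point is that the first step already
suffices. Trading space regularity for time regularity is a device
from the Cauchy theory, see Kato \cite{Ka87} and Pecher \cite{Pe}.
\end{remark}

The second scattering theorem of \cite{BCD} concerns a family of
spaces which starts from $\R^n$ and tends to $\HH^n$.

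\begin{notation}
For an integer $k\ge0$, let $M=M^n_k$ be $\R^n$ with the metric
$dr^2+\phi(r)^2d\omega^2$ in polar coordinates, where
$\phi(r)=\sum_{j=0}^k r^{2j+1}/(2j+1)!$. Large balls centered at the
origin have volume of order $r^N$, with $N=(2k+1)(n-1)+1$.
\end{notation}

\begin{theorem}\label{theo:M}
Let $n\ge3$, $k\ge0$ and $2/N<\sigma<2/(n-2)$. Then the conclusion of
Theorem~\ref{theo:H} holds with $\HH^n$ replaced by $M^n_k$.
\end{theorem}

\begin{remark}
For Theorem~\ref{theo:M}, and only there, we quote a linear Strichartz
estimate from \cite{BD}, as is done in \cite{BCD}. We need it only at
the $L^2$ level. Radial symmetry and the condition $n\ge3$ are used
throughout, so we do not recover the more general result of \cite{IS}.
\end{remark}

In \S\ref{sec:Mor} we pass to the half-line and prove local decay.
Theorem~\ref{theo:H} is proved in \S\ref{sec:H}, and \S\ref{sec:M}
contains the changes needed for Theorem~\ref{theo:M}.

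\section{Morawetz inequality on the half-line}\label{sec:Mor}

From now on $L^2$, $H^1_0$ and $H^{-1}$ are spaces on
$\R_+=(0,\infty)$ with measure $dr$, and $\|\cdot\|$ is the $L^2$
norm. Constants $C$ may depend on the solution, but not on time. For
functions vanishing at $r=0$, we have Hardy's inequality and an
elementary pointwise bound:
\begin{equation}\label{hardy}
 \|v/r\|\le2\|v'\|\quad;\quad |v(r)|^2\le\min(r,1)\,\|v\|_{H^1}^2 .
\end{equation}

Let $\rho=(n-1)/2\ge1$ and $\phi(r)=\sinh r$. If
$\psi\in C_c^\infty(\R_+)$ and $v=\phi^\rho\psi$, then
\[
 \int_0^\infty|\psi'|^2\phi^{n-1}dr
 =\int_0^\infty\Big(|v'|^2+\frac{(\phi^\rho)''}{\phi^\rho}|v|^2\Big)dr,
\]
and $(\phi^\rho)''/\phi^\rho=\rho^2+Q$ with
$Q=\rho(\rho-1)/\sinh^2r$. Such $\psi$ are dense in
$H^1_{\rm rad}(\HH^n)$. By Hardy's inequality, multiplication by
$\phi^\rho$ is therefore an isomorphism from $H^1_{\rm rad}(\HH^n)$
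onto $H^1_0$. It turns $-\Delta_{\HH^n}-\rho^2$ into the non-negative
self-adjoint operator
\[
 P=-\p_r^2+Q,\quad\text{with form domain }H^1_0 .
\]
The group $e^{-itP}$ is unitary on $L^2$, and uniformly bounded on
$H^1_0$ and $H^{-1}$. The function $w=e^{i\rho^2t}\phi^\rho u$ is
continuous and bounded in $H^1_0$, and solves
\begin{equation}\label{eq:w}
 i\p_tw=Pw+Vw,\quad V=g|w|^{2\sigma},\quad g=\phi^{-\sigma(n-1)} .
\end{equation}
Theorem~\ref{theo:H} amounts to the convergence of $e^{itP}w(t)$ in
$H^1_0$. Note that
\begin{equation}\label{eq:Q}
 0\le Q\le Cr^{-2},\quad Q'\le0,\quad g'\le0,
\end{equation}
and that, by \eqref{hardy},
\begin{equation}\label{eq:V}
 V\le C\min(r,1)^\sigma g(r)\le Cr^{-\beta},\quad\text{where }
 \beta=\max\big(1,\sigma(n-2)\big)<2 .
\end{equation}
In particular $\p_tw$ is bounded in $H^{-1}$, again by Hardy's
inequality.

\begin{lemma}[Morawetz inequality and local decay]\label{lem:Mor}
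We have
\begin{equation}\label{eq:Mor}
 \int_0^\infty\big\|\p_r\big(e^{-r/2}w(t)\big)\big\|^2dt
 \le\sup_{t\ge0}\|w(t)\|\,\|\p_rw(t)\| .
\end{equation}
Consequently, $\sup_{r\le R}|w(t,r)|\to0$ as $t\to+\infty$, for every
$R>0$.
\end{lemma}

\begin{proof}
Let $0\le b\in C_c^\infty(\R_+)$, and write \eqref{eq:w} as
$iw_t+w_{rr}=F$, with $F=(Q+V)w$. Multiplying by
$2b\bar w_r+b'\bar w$ and integrating the real part gives
\begin{multline*}
 \Big[\IM\int b\,\bar w w_r\,dr\Big]_0^T\\
 =\int_0^T\!\!\int\Big(2b'|w_r|^2-\frac{b'''}2|w|^2
 +\RE\big(F(2b\bar w_r+b'\bar w)\big)\Big)dr\,dt .
\end{multline*}
This identity involves only $w$, $w_r$ and $F$, which belong to
$C(\R;L^2_{\rm loc}(\R_+))$, so it is justified by mollifying in $r$.
By \eqref{eq:Q}, the last term contributes at each time
\begin{align*}
 \int(Q+V)\,\p_r\big(b|w|^2\big)dr
 &=\int\Big(-bQ'|w|^2
   +\frac{\sigma b'g-bg'}{\sigma+1}|w|^{2\sigma+2}\Big)dr\\
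 &\ge\frac{\sigma}{\sigma+1}\int b'V|w|^2dr .
\end{align*}
Take $b=(1-e^{-r})\chi(j^{-1}\log r)$, where
$\chi\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$, and let
$j\to\infty$. Since $|b|+|b'|+r^2|b'''|\le C$ uniformly in $j$,
dominated convergence applies, thanks to \eqref{hardy} and
\eqref{eq:V}. In the limit $b'=b'''=e^{-r}$, so the term containing
$V$ is non-negative and can be dropped. Since $w(t,0)=0$, what is left
is
\[
 \int e^{-r}\Big(2|w_r|^2-\frac12|w|^2\Big)dr
 =2\big\|\p_r\big(e^{-r/2}w\big)\big\|^2 ,
\]
and \eqref{eq:Mor} follows.

By the Cauchy--Schwarz inequality,
$m(t)=\sup_{r\le R}|w(t,r)|^2\le Re^R\|\p_r(e^{-r/2}w)\|^2$, so $m$ is
integrable. Moreover $t\mapsto w(t)$ is bounded in $H^1_0$ and
Lipschitz in $H^{-1}$. As $\|v\|^2\le\|v\|_{H^1}\|v\|_{H^{-1}}$ and
$\|v\|_{L^\infty}^2\le2\|v\|\|v'\|$, it is uniformly continuous in
$L^\infty$. Thus $m$ is integrable and uniformly continuous, hence
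tends to zero.
\end{proof}

\section{Asymptotic completeness on $\HH^n$}\label{sec:H}

We start with the linear estimate. It uses one more property of the
potential $Q$, namely $(rQ)'\le0$, which holds because $r/\sinh r$ and
$1/\sinh r$ are both decreasing.

\begin{lemma}[Resolvent estimate]\label{lem:res}
Let $\IM\zeta>0$ and $f\in C_c^\infty(\R_+)$. If $v\in H^1_0$ solves
$(P-\zeta)v=f$, then $\|v/r\|\le4\|rf\|$.
\end{lemma}

\begin{proof}
Write $\zeta=-\kappa^2$ with $\RE\kappa>0$, and set
$y=v'+\kappa v\in L^2$. The equation becomes $y'=\kappa y+Qv-f$, so
$E=r(|y|^2-Q|v|^2)$ satisfies
\begin{align*}
 E'&=|y|^2-(rQ)'|v|^2+2r(\RE\kappa)\big(|y|^2+Q|v|^2\big)
      -2r\RE(f\bar y)\\
   &\ge|y|^2-2|rf||y| .
\end{align*}
Since $E/r$ is integrable on $\R_+$, $E$ tends to zero along some
sequence $r\to0$ and along some sequence $r\to\infty$. Integrating
between them gives $\|y\|\le2\|rf\|$. Finally
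\[
 |v(r)|=\Big|\int_0^re^{-\kappa(r-s)}y(s)\,ds\Big|\le\int_0^r|y(s)|\,ds,
\]
so $\|v/r\|\le2\|y\|$ by Hardy's inequality.
\end{proof}

For a time interval $I$, let $\|\cdot\|_I$ denote the norm of
$L^2(I\times\R_+)$.

\begin{lemma}[Smoothing estimate]\label{lem:smooth}
Let $I=[t_0,t_1]$, and let $z\in C(I;H^1_0)$ solve $i\p_tz=Pz+f$, with
$\|rf\|_I<\infty$. Then
\begin{align}
 \|z/r\|_I&\le3\|z(t_0)\|+4\|rf\|_I,\label{eq:S1}\\
 \big\|e^{it_1P}z(t_1)-e^{it_0P}z(t_0)\big\|&\le3\|rf\|_I.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $t_0=0$. Then $z=e^{-itP}z(0)+Z$, where
\[
 Z(t)=-i\int_0^te^{-i(t-s)P}f(s)\,ds .
\]
Suppose first that $f\in C_c^\infty((0,t_1)\times\R_+)$, so that $Z$
is defined for all $t\ge0$ and bounded in $H^1_0$. For $\IM\zeta>0$,
the transform $\widehat Z(\zeta)=\int_0^\infty e^{i\zeta t}Z(t)\,dt$
solves $(P-\zeta)\widehat Z=-\widehat f$. Lemma~\ref{lem:res} and
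Plancherel's theorem on the line $\IM\zeta=\delta$ yield, as
$\delta\to0$,
\[
 \|Z/r\|_I\le4\|rf\|_I,\quad\text{hence}\quad
 \|Z(t_1)\|^2=2\IM\int_I\!\int f\bar Z\,dr\,dt\le8\|rf\|_I^2 .
\]
Both bounds extend to all $f$ with $\|rf\|_I<\infty$ by density, since
$\|f(t)\|_{H^{-1}}\le2\|rf(t)\|$. The second bound gives
\eqref{eq:S2}, and by duality it gives
$\|r^{-1}e^{-itP}z(0)\|_I\le3\|z(0)\|$. Together with the first bound,
this proves \eqref{eq:S1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:H}]
\emph{Step 1: convergence in $L^2$.}
By the first inequality in \eqref{eq:V}, $r^2V$ tends to zero
uniformly in $t$, both as $r\to0$ (because $\sigma(n-2)<2$) and as
$r\to\infty$ (because $\sigma>0$). Lemma~\ref{lem:Mor} takes care of
compact subsets of $\R_+$, so
\begin{equation}\label{eq:small}
 \lim_{t\to+\infty}\ \sup_{r>0}\ r^2V(t,r)=0 .
\end{equation}
Let $h>0$, and let $z(t)$ be either $w(t)$ or $w(t+h)-w(t)$. In both
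cases
\begin{equation}\label{eq:z}
 i\p_tz=Pz+f,\quad\text{with }
 |f(t)|\le(2\sigma+1)\big(V(t)+V(t+h)\big)|z(t)| .
\end{equation}
By \eqref{eq:small} we can fix $T$, independent of $h$, such that
$|rf|\le\frac18|z/r|$ for $t\ge T$. On $I=[T,t_1]$ the norm
$\|z/r\|_I$ is finite by Hardy's inequality. Hence so is $\|rf\|_I$,
and \eqref{eq:S1} gives
$\|rf\|_I\le\frac38\|z(T)\|+\frac12\|rf\|_I$. Therefore
\[
 \|rf\|_{[T,\infty)}\le\|z(T)\| .
\]
We now apply \eqref{eq:S2}. For the first choice of $z$, the Cauchy
criterion shows that $W(t)=e^{itP}w(t)$ has a limit $w_+$ in $L^2$.
For the second choice, we obtain
\begin{equation}\label{eq:incr}
 \|w(t+h)-w(t)\|\le C\|w(T+h)-w(T)\|,\quad t\ge T,\ h>0,
\end{equation}
with $C=4$.

\smallbreak
\emph{Step 2: comparison with the free flow on short intervals.}
For $t\ge0$, set $d(s)=w(t+s)-e^{-isP}w(t)$. This function is bounded
in $H^1_0$ uniformly in $t$ and $s$, and solves
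$i\p_sd=Pd+(Vw)(t+s)$, with $d(0)=0$. By \eqref{eq:V} and the
inequalities of H\"older and Hardy,
\[
 \p_s\|d\|^2\le C\|w(t+s)/r\|\,\|d/r\|^{\beta-1}\|d\|^{2-\beta}
 \le C\|d\|^{2-\beta}.
\]
Thus $K=\sup_{0\le s\le h}\|d(s)\|$ satisfies $K^2\le ChK^{2-\beta}$,
and
\begin{equation}\label{eq:short}
 \|w(t+h)-e^{-ihP}w(t)\|\le C\eta(h),\quad
 \text{where }\eta(h)=\min(h^{1/\beta},1).
\end{equation}
Since $\beta<2$, we have $\eta\in L^2(\R_+,h^{-2}dh)$.

\smallbreak
\emph{Step 3: convergence in $H^1_0$.}
Let $D_h=e^{-ihP}-1$. For $\lambda\ge0$ we have
$\int_0^\infty|e^{-ih\lambda}-1|^2h^{-2}dh=\pi\lambda$, so the
spectral theorem gives, for $v\in L^2$,
\begin{equation}\label{eq:norm}
 \int_0^\infty\|D_hv\|^2\,\frac{dh}{h^2}=\pi\|P^{1/2}v\|^2,
\end{equation}
the left hand side being finite exactly when $v\in H^1_0$. We use
\eqref{eq:short} at time $t$, then \eqref{eq:incr}, then
\eqref{eq:short} at time $T$. For all $t\ge T$, this yields
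\[
 \|D_hW(t)\|=\|D_hw(t)\|\le C\big(\|D_hw(T)\|+\eta(h)\big)=:G(h).
\]
The function $G$ does not depend on $t$, and belongs to
$L^2(\R_+,h^{-2}dh)$ because $w(T)\in H^1_0$. Letting $t\to+\infty$,
we find $\|D_hw_+\|\le G(h)$, so $w_+\in H^1_0$. Finally,
$\|D_h(W(t)-w_+)\|$ is at most $2G(h)$, and tends to zero for each
$h$. Dominated convergence in \eqref{eq:norm} shows that
$W(t)\to w_+$ in $H^1_0$. The theorem follows, with
$u_+=\phi^{-\rho}w_+$.
\end{proof}

\section{Asymptotic completeness on the manifolds $M^n_k$}\label{sec:M}

Let now $\phi$ be the polynomial defining $M^n_k$, and let
$2/N<\sigma<2/(n-2)$. Then $w=\phi^\rho u$ solves \eqref{eq:w}, with
\[
 Q=\frac{(\phi^\rho)''}{\phi^\rho}
  =\rho\,\frac{\phi''}{\phi}+\rho(\rho-1)\Big(\frac{\phi'}{\phi}\Big)^2 .
\]
Clearly $0\le Q\le Cr^{-2}$ and $g'\le0$. The inequality $Q'\le0$ is
essentially the computation in \cite[\S2]{BCD}. The function
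$\phi''/\phi=1-r^{2k+1}/((2k+1)!\,\phi)$ is non-increasing, so
\[
 \big((\phi')^2-\phi\phi''\big)'=-\phi^2(\phi''/\phi)'\ge0 .
\]
Hence $(\phi')^2-\phi\phi''\ge1$, and the positive function
$\phi'/\phi$ decreases. This proves \eqref{eq:Q}. The bound
\eqref{eq:V} also holds, since $g\le Cr^{-\sigma(N-1)}$ and
$\sigma(N-1)\ge\beta$. Lemma~\ref{lem:Mor} and Steps~2 and~3 used the
geometry only through \eqref{eq:Q} and \eqref{eq:V}, so only Step~1
has to be modified. The substitute for \eqref{eq:small} is the
following.

\begin{lemma}\label{lem:smallM}
As $t\to+\infty$,
$\displaystyle\int_0^\infty\big(r^2V(t,r)\big)^{n/2}\,\frac{dr}r\to0$.
\end{lemma}

\begin{proof}
Let $R\ge1$. The integral over $(0,R)$ tends to zero by
Lemma~\ref{lem:Mor}, \eqref{eq:V} and dominated convergence. Set
$\gamma=(N-1)(\sigma-2/N)>0$. Since $w$ is bounded, for $r\ge1$ we have
\[
 r^2V\le Cr^{2-\sigma(N-1)}|w|^{4/N}=Cr^{-\gamma}\big(r|w|^2\big)^{2/N}.
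\]
As $n\le N$, this gives $(r^2V)^{n/2}\le Cr^{-n\gamma/2}(1+r|w|^2)$.
The integral over $(R,\infty)$ is thus at most $CR^{-n\gamma/2}$,
uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:M}]
Let $q=2n/(n-2)$ and
$\|v\|_{X^p}=\|r^{-\rho}v\|_{L^p(r^{n-1}dr)}$. In our variables, the
endpoint case of \cite[Theorem~1]{BD} states that solutions of
$i\p_tz=Pz+f$ on $I=[t_0,t_1]$ satisfy
\begin{equation}\label{eq:BD}
 \|z\|_{L^\infty(I;L^2)}+\|z\|_{L^2(I;X^q)}
 \le C\|z(t_0)\|+C\|f\|_{L^2(I;X^{q'})},
\end{equation}
with $C$ independent of $I$. Take $z$ and $f$ as in \eqref{eq:z}, and
$I=[T,t_1]$. The left hand side is finite, because
$\|v\|_{X^q}^q\le\|v\|_{H^1}^{q-2}\|v/r\|^2$ by \eqref{hardy}. Since
$1/q'=2/n+1/q$, H\"older's inequality and Lemma~\ref{lem:smallM} give
\[
 \|f(t)\|_{X^{q'}}\le\varepsilon(T)\|z(t)\|_{X^q},\quad t\ge T,
\]
where $\varepsilon(T)$ is independent of $h$ and tends to zero as
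$T\to+\infty$. For $T$ large, we absorb the last term of \eqref{eq:BD}
and get $\|f\|_{L^2([T,\infty);X^{q'})}\le C\|z(T)\|$. Then
\eqref{eq:BD} gives \eqref{eq:incr}. Applied to
$w(t)-e^{-i(t-t_0)P}w(t_0)$ with $t_0\to+\infty$, it also shows that
$e^{itP}w(t)$ converges in $L^2$. These are the two conclusions of
Step~1, and Steps~2 and~3 finish the proof.
\end{proof}

\end{document}
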